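\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\OTbar}{\overline{\mathrm{OT}}}

\begin{document}
\begin{center}
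Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\Large\bf Internal zonotopal algebras and Orlik--Terao algebras:\\[3pt]
an elementary proof of duality}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Crowley and Proudfoot used minimal extension sheaves to show that Gale duality relates
internal zonotopal algebras to reduced Orlik--Terao algebras by a canonical perfect pairing.
We give a short proof of their theorem, over any field of characteristic zero, that quotes
no results about either algebra. It consists of a deletion--contraction inequality and an
orthogonal decomposition of a space of squarefree polynomials.
\end{quote}}

\section{Introduction}
A linear subspace of a coordinate vector space gives rise to two graded algebras with very
different definitions. The internal zonotopal algebra of Holtz and Ron \cite{HR} and Ardila and
Postnikov \cite{AP,APc} is a quotient of a polynomial ring by powers of linear forms. The
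Orlik--Terao algebra \cite{OT,Terao} is generated by reciprocals of linear forms. The first main
theorem of Crowley and Proudfoot \cite[Theorem 1.8]{CP} says that the former is dual to a canonical
Artinian quotient of the latter, once the subspace is replaced by its Gale dual. Together with
\cite{CDBHP}, this settles a conjecture of Moseley, Proudfoot, and Young on graphical configuration
spaces \cite{MPY}, which Pagaria had proved for complete graphs \cite{Pagaria}.

The proof in \cite{CP}, which is the only one that we know of, rests on sheaf theory that was
developed to study the intersection cohomology of hypertoric varieties. In this note we prove the
same statement (Theorem \ref{main}) directly from the definitions, using only linear algebra.
We do not discuss the second half of \cite{CP}, which concerns Schubert varieties.

\subsection{Background}
We keep the notation of \cite{CP}. Let $\F$ be a field of characteristic zero. A {\bf linear space}
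$\cA=(E,V,L)$ consists of a finite set $E$, a direct sum $V$ of lines indexed by $E$, and a subspace
$L\subset V$. We choose a generator of each line, so that $V=\F^E$, and we write $w_e\in V^*$ for
the coordinate functions. Given $\al\in V$, put $\al_e:=w_e(\al)$, and let $m(\al)$ be the
cardinality of the support $\{e\mid \al_e\neq 0\}$.

The ring $\Sym L$ acts on the ring $\Sym L^*$ of polynomials on $L$, with $\al\in L$ acting by the
directional derivative $\partial_\al$. This gives a perfect pairing between $\Sym^kL$ and
$\Sym^kL^*$ for each $k$. The {\bf internal zonotopal algebra} is
$$\cR_-(\cA):=\Sym L/\cI_-(\cA),\qquad\text{where}\qquad
\cI_-(\cA):=\big\langle \al^{m(\al)-1}\mid 0\neq\al\in L\big\rangle.$$
Its graded dual is the annihilator of $\cI_-(\cA)$, namely
$$\cP_-(\cA):=\big\{f\in\Sym L^*\mid \partial_\al^{m(\al)-1}f=0
\text{ for all } 0\neq \al\in L\big\}.$$

\subsection{The duality theorem}
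The {\bf Gale dual} of $\cA$ is $\cA^!:=(E,V^*,L^\perp)$. Let $\psi_e$ be the $e^{\text{th}}$
coordinate function on $L^\perp$, so that $\la=\sum_e\psi_e(\la)w_e$ for all $\la\in L^\perp$. Then
$L$ is the space of linear relations among these functions:
$$L=\Big\{\al\in V\;\Big|\;\sum_{e\in E}\al_e\psi_e=0\Big\}.$$
The {\bf Orlik--Terao algebra} $\OT(\cA^!)$ is the algebra of rational functions on $L^\perp$
generated by the elements $\psi_e^{-1}$, which we place in degree 1. If some $\psi_e$ is zero, it is
defined to be the zero ring. Let $\cG(\cA^!)$ be the kernel of the graded surjection
$$\varphi:\Sym V^*\to\OT(\cA^!),\qquad w_e\mapsto\psi_e^{-1},$$
and let $\cK(\cA^!)\subset\Sym L^*$ be the image of $\cG(\cA^!)$ under restriction from $V$ to $L$.
The {\bf reduced Orlik--Terao algebra} is
$$\OTbar(\cA^!):=\OT(\cA^!)/\langle\varphi(L^\perp)\rangle\cong\Sym L^*/\cK(\cA^!),$$
and its graded dual is the annihilator $\cE(\cA^!)\subset\Sym L$ of $\cK(\cA^!)$. Rescaling $w_e$
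rescales $\psi_e^{-1}$ by the same factor, so none of these objects depend on our choice of
generators.

\begin{theorem}\label{main}{\em \cite[Theorem 1.8]{CP}}
For every linear space $\cA$,
$$\Sym L^*=\cP_-(\cA)\oplus\cK(\cA^!).$$
Consequently, the natural maps $\cP_-(\cA)\to\OTbar(\cA^!)$ and $\cE(\cA^!)\to\cR_-(\cA)$ are
isomorphisms, and $\OTbar(\cA^!)$ is canonically the graded dual of $\cR_-(\cA)$.
\end{theorem}

\begin{remark}
The original proof has three substantial inputs. The first is the theory of minimal extension
sheaves of Braden and Proudfoot \cite{BP}: their uniqueness and rigidity, and their realizations by
Orlik--Terao algebras and by Stanley--Reisner algebras of broken circuit complexes. The second
consists of the Gr\"obner basis and freeness theorems of Proudfoot and Speyer \cite{PS}. The third is
the broken circuit analogue of Theorem \ref{main}, due to Holtz and Ron \cite[Theorem 5.9]{HR}.
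Our proof uses none of these, and it does not require knowing the Hilbert series of either algebra.
\end{remark}

\subsection{The method}
From \cite{CP} we borrow the idea of replacing $\cP_-(\cA)$ by a space $\cQ_-(\cA)$ of polynomials
on all of $V$, and showing that $\varphi$ maps this space isomorphically to $\OT(\cA^!)$. An easy
induction shows that the source is no larger than the target in each degree (Lemma \ref{bound}), so
the issue is surjectivity. For this we take the span of the independent squarefree monomials and
choose a basis in which the evident Orlik--Terao relations have coefficients $\pm1$. The orthogonal
complement of these relations lies in $\cQ_-(\cA)$, and it generates $\OT(\cA^!)$ over
$\Sym L^\perp$ (Section \ref{sec:balanced}).

\begin{remark}
Several of the ingredients have appeared before. The first half of the proof of Lemma \ref{bound}
adapts the easy part of the deletion--contraction sequence of \cite[Proposition 4.4]{AP}, and the
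second half is a standard filtration by order of pole; see \cite{Terao,Berget} for the exact Hilbert
series of the Orlik--Terao algebra. The rescaling by determinants in Lemma \ref{complement} is the
usual passage from reciprocals of linear forms to logarithmic forms \cite{BV}, and the bilinear form
used there is a relative of the contravariant form of Schechtman and Varchenko \cite{SV}. In top
degree, our orthogonal complement is the space $\mathcal{H}_{\mathcal{B}}$ on which Kummer and
Vinzant build a definite determinantal representation of a reciprocal linear space
\cite[Section 3]{KV}. Finally, the calculation in Lemma \ref{inside} is essentially the transpose of
one made by Crowley and Proudfoot in their work on the $\Delta$-algebra \cite[Lemma 2.1]{CPW}.
\end{remark}

\section{Polynomials on \boldmath{$V$}}
In this section we define $\cQ_-(\cA)$ and compare its size with that of $\OT(\cA^!)$.
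A subscript $k$ on a graded vector space denotes its piece of degree $k$.

\subsection{The module \boldmath{$\cQ_-$}}
For $f\in\Sym V^*$ and $\al\in V$, let $\deg_\al f$ be the degree in $t$ of $f(x+t\al)$, where $x$ is
a vector of indeterminates and $\deg_\al 0=-\infty$. This degree is additive on products, and
$\partial_\al^jf=0$ if and only if $\deg_\al f<j$. Put
$$\cQ_-(\cA):=\big\{f\in\Sym V^*\mid \deg_\al f\leq m(\al)-2\text{ for all }0\neq\al\in L\big\}.$$
Elements of $L^\perp$ are invariant under translation by $L$, so $\cQ_-(\cA)$ is a graded
$\Sym L^\perp$-submodule of $\Sym V^*$. Restriction to $L$ takes $\cQ_-(\cA)$ to $\cP_-(\cA)$. This
map is surjective: if $p:V\to L$ is a linear projection and $f\in\cP_-(\cA)$, then
$f\circ p\in\cQ_-(\cA)$.

If some $\psi_e$ is zero, then $L$ contains a vector $\al$ with $m(\al)=1$, and both $\cQ_-(\cA)$ and
$\OT(\cA^!)$ vanish.

\subsection{A dimension bound}

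\begin{lemma}\label{bound}
For all $k$, we have $\dim\cQ_-(\cA)_k\leq\dim\OT(\cA^!)_k$.
\end{lemma}

\begin{proof}
Write $\cQ:=\cQ_-(\cA)$ and $\OT:=\OT(\cA^!)$. We use induction on $|E|$. If $E$ is empty, then
$\cQ=\OT=\F$. Otherwise, we may assume that every $\psi_i$ is nonzero. Fix $e\in E$, let
$\pi:V\to\F^{E\setminus e}$ be the coordinate projection, and consider the subspaces
$$L':=L\cap\F^{E\setminus e}\qquad\text{and}\qquad L'':=\pi(L)$$
of $\F^{E\setminus e}$. Define $\cQ',\OT'$ and $\cQ'',\OT''$ using $L'$ and $L''$ in place of $L$. By
the inductive hypothesis, it is enough to prove that
\begin{align}
\dim\cQ_k&\leq\dim\cQ'_k+\sum_{j<k}\dim\cQ''_j,\label{upper}\\
\dim\OT_k&\geq\dim\OT'_k+\sum_{j<k}\dim\OT''_j.\label{lower}
\end{align}

Setting $w_e=0$ gives a map $\cQ_k\to\cQ'_k$. Let $w_eg$ be an element of its kernel. For
$0\neq\al\in L$, we have $\deg_\al w_e=m(\al)-m(\pi\al)$, and therefore
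$\deg_\al g\leq m(\pi\al)-2$. Fix $\la\in L^\perp$ with $\psi_e(\la)\neq0$. Then $\la$ and
$\{w_i\mid i\neq e\}$ are coordinates on $V$, so there is a unique expansion
$g=\sum_{j<k}\la^{k-1-j}g_j$ in which $g_j$ is a form of degree $j$ in $\{w_i\mid i\neq e\}$. Since
$\la(\al)=0$, we have
$$g(x+t\al)=\sum_{j<k}\la(x)^{k-1-j}\,g_j(\pi x+t\,\pi\al),$$
so $\deg_{\pi\al}g_j\leq\deg_\al g\leq m(\pi\al)-2$. Thus $g_j\in\cQ''_j$ for all $j$, which proves
\eqref{upper}.

The space $(L')^\perp$ is obtained from $L^\perp$ by forgetting the $e^\text{th}$ coordinate, so
$\OT'$ is the subalgebra of $\OT$ generated by $\{\psi_i^{-1}\mid i\neq e\}$. This proves
\eqref{lower} when $\OT''=0$. The space $(L'')^\perp$ is the hyperplane $H:=\ker\psi_e\subset L^\perp$.
If $\OT''\neq0$, then no $\psi_i$ with $i\neq e$ vanishes identically on $H$, and restriction to $H$
is a graded surjection $\OT'\to\OT''$. Consider the filtration
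$$\OT'_k=F_0\subset F_1\subset\cdots\subset F_k=\OT_k,\qquad
F_s:=\sum_{j=0}^s\psi_e^{-j}\,\OT'_{k-j}.$$
For $1\leq s\leq k$, the map $u\mapsto(\psi_e^su)|_H$ takes $F_s$ onto $\OT''_{k-s}$ and kills
$F_{s-1}$. This proves \eqref{lower}.
\end{proof}

\section{Balanced polynomials}\label{sec:balanced}
We now construct enough elements of $\cQ_-(\cA)$ to generate $\OT(\cA^!)$.

\subsection{Definitions}
Call a set $I\subset E$ {\bf independent} if $L\cap\F^I=0$, that is, if the functions $\psi_i$ for
$i\in I$ are linearly independent. Call a set $T\subset E$ {\bf unicyclic} if $L\cap\F^T$ is a line.
In that case, let $\al^T$ be a generator of the line, and let $C_T\subset T$ be its support. We will
use two immediate consequences of these definitions.
\begin{itemize}
\item If $I$ is independent and $e\notin I$, then $I\cup e$ is either independent or unicyclic.
\item If $T$ is unicyclic and $e\in T$, then $T\setminus e$ is independent if and only if $e\in C_T$.
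\end{itemize}

For $S\subset E$, put $w_S:=\prod_{e\in S}w_e$. Let $\cW\subset\Sym V^*$ be the span of the monomials
$w_I$ with $I$ independent. We say that $f=\sum_Ia_Iw_I\in\cW$ is {\bf balanced} if
\begin{equation}\label{balanced}
\sum_{e\in C_T}\frac{a_{T\setminus e}}{\al^T_e}=0\qquad\text{for every unicyclic set $T$.}
\end{equation}
This condition does not depend on the scaling of $\al^T$. Let $\cB\subset\cW$ be the space of
balanced polynomials.

\subsection{Three properties}
The first lemma is where characteristic zero is essential.

\begin{lemma}\label{complement}
We have $\varphi(\cB)=\varphi(\cW)$.
\end{lemma}

\begin{proof}
We may assume that every $\psi_e$ is nonzero. For each unicyclic set $T$, let
$$h_T:=\sum_{e\in C_T}\al^T_e\,w_{T\setminus e}\in\cW,\qquad\text{so that}\qquad
\varphi(h_T)=\frac{\sum_{e}\al_e^T\psi_e}{\prod_{e\in T}\psi_e}=0.$$
It suffices to show that $\cW$ is spanned by $\cB$ and the elements $h_T$.

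Order $E$, and fix an ordered basis for each subspace of $(L^\perp)^*$ that is spanned by some of the
$\psi_e$. For $I$ independent, let $\delta_I\neq0$ be the determinant of $(\psi_i)_{i\in I}$ in the
chosen basis of its span. If $T$ is unicyclic, then the independent sets $T\setminus e$ for
$e\in C_T$ all span the same subspace. By Cramer's rule, we may therefore scale $\al^T$ so that
$\al_e^T=\pm\delta_{T\setminus e}$ for all $e\in C_T$.

Give $\cW$ the symmetric bilinear form for which the elements $u_I:=\delta_Iw_I$ are an orthonormal
basis. Then $h_T=\sum_{e\in C_T}\pm u_{T\setminus e}$, and for $f=\sum_I a_Iw_I$ we have
$$\langle f,h_T\rangle=\sum_{e\in C_T}\frac{a_{T\setminus e}\,\al_e^T}{\delta_{T\setminus e}^2}
=\sum_{e\in C_T}\frac{a_{T\setminus e}}{\al_e^T}.$$
Thus $f$ is balanced if and only if it is orthogonal to every $h_T$. The elements $h_T$ lie in the
$\Q$-span of the $u_I$, on which the form is rational and positive definite. Orthogonal projection in
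this rational vector space writes each $u_I$ as a balanced polynomial plus a linear combination of
the $h_T$.
\end{proof}

\begin{lemma}\label{inside}
We have $\cB\subset\cQ_-(\cA)$.
\end{lemma}

\begin{proof}
Let $f=\sum_I a_Iw_I$ be balanced, and let $0\neq\al\in L$ have support $C$, of cardinality $m$. No
independent set $I$ contains $C$, so $\deg_\al w_I=|I\cap C|\leq m-1$. Equality holds exactly when
$I=T\setminus e$ for a unicyclic set $T\supset C$ and an element $e\in C$, and then $T=I\cup C$ and
$e$ are determined by $I$. Hence $\deg_\al f\leq m-1$, and the coefficient of $t^{m-1}$ in
$f(x+t\al)$ is
$$\Big(\prod_{i\in C}\al_i\Big)\sum_{\substack{T\supset C\\ \text{unicyclic}}}
w_{T\setminus C}(x)\sum_{e\in C}\frac{a_{T\setminus e}}{\al_e}.$$
For each such $T$, the vector $\al$ is a multiple of $\al^T$, so the inner sum vanishes by
\eqref{balanced}.
\end{proof}

\begin{lemma}\label{multiply}
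If $\xi\in V^*$ and $f\in\cB$, then $\xi f\in\cW+L^\perp\cdot\cW$.
\end{lemma}

\begin{proof}
Let $I$ be independent. The coordinates indexed by $I$ of an element of $L^\perp$ can be prescribed
arbitrarily, so we may write
$$\xi=\la+\sum_{e\notin I}c_ew_e\qquad\text{with $\la\in L^\perp$ and $c_e\in\F$.}$$
If $T=I\cup e$ is unicyclic, then evaluating at $\al^T$ gives $c_e=\xi(\al^T)/\al_e^T$. If $I\cup e$
is independent, then $w_ew_I\in\cW$. Modulo $\cW+L^\perp\cdot\cW$, we therefore have
$$\xi\, w_I\equiv\sum_{\substack{e\notin I\\ T=I\cup e\text{ unicyclic}}}
\frac{\xi(\al^T)}{\al_e^T}\,w_T.$$
Writing $f=\sum_Ia_Iw_I$ and summing over $I$, we obtain
$$\xi f\equiv\sum_{T\text{ unicyclic}}\xi(\al^T)\,w_T\sum_{e\in C_T}\frac{a_{T\setminus e}}{\al_e^T},$$
which is zero by \eqref{balanced}.
\end{proof}

\subsection{The isomorphism}

\begin{proposition}\label{iso}
The map $\varphi$ restricts to an isomorphism $\cQ_-(\cA)\to\OT(\cA^!)$.
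\end{proposition}

\begin{proof}
Let $N\subset\OT(\cA^!)$ be the $\Sym L^\perp$-submodule generated by $\varphi(\cB)$. By Lemma
\ref{complement}, $N$ contains $\varphi(\cW)$, and in particular it contains
$1=\varphi(w_\emptyset)$. Lemma \ref{multiply} then shows that $N$ is closed under multiplication by
each of the generators $\varphi(w_e)$, so $N=\OT(\cA^!)$. By Lemma \ref{inside}, $N$ is contained in
$\varphi(\cQ_-(\cA))$. Our map is thus a graded surjection, and Lemma \ref{bound} forces it to be
injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{iso} says that $\Sym V^*=\cQ_-(\cA)\oplus\cG(\cA^!)$. Both summands are
$\Sym L^\perp$-submodules, so the kernel $L^\perp\cdot\Sym V^*$ of the restriction map
$\Sym V^*\to\Sym L^*$ is the direct sum of its intersections with them. It follows that $\Sym L^*$ is
the direct sum of their images, which are $\cP_-(\cA)$ and $\cK(\cA^!)$. Taking annihilators in each
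degree gives $\Sym L=\cI_-(\cA)\oplus\cE(\cA^!)$. These two decompositions say that
$\cP_-(\cA)\to\OTbar(\cA^!)$ and $\cE(\cA^!)\to\cR_-(\cA)$ are isomorphisms, and the last assertion
holds because $\cP_-(\cA)$ is the graded dual of $\cR_-(\cA)$.
\end{proof}

The argument yields two further statements. The first is \cite[Proposition 7]{PS}, which was an
input to the original proof.

\begin{corollary}\label{extra}
The algebra $\OT(\cA^!)$ is a free $\Sym L^\perp$-module, and $\cP_-(\cA)$ consists of the
restrictions to $L$ of balanced polynomials.
\end{corollary}

\begin{proof}
A projection $V\to L$ identifies $\Sym V^*$ with $\Sym L^\perp\otimes\Sym L^*$, and for $\al\in L$ the
operator $\partial_\al$ acts only on the second factor. Hence
\begin{equation}\label{free}
\cQ_-(\cA)\cong\Sym L^\perp\otimes\cP_-(\cA),
\end{equation}
and the first statement follows from Proposition \ref{iso}. That proposition and its proof also show
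that $\cB$ generates $\cQ_-(\cA)$ over $\Sym L^\perp$, which gives the second.
\end{proof}

\begin{remark}
Holtz and Ron conjectured, in our language, that the balanced {\em monomials} already span
$\cP_-(\cA)$ \cite[Conjecture 6.1]{HR}. This is false \cite{APc}, and Corollary \ref{extra} supplies a
replacement. The same spanning statement can be extracted by duality from \cite[Theorem A]{CPW}, whose
proof relies on the dimension formula of Holtz and Ron.
\end{remark}

\begin{remark}
A reader who is willing to quote Hilbert series has an even quicker route to Proposition \ref{iso},
which keeps the restriction to flats from \cite{CP} but not the sheaves. Assume that $E$ is nonempty
and that every $\psi_e$ is nonzero. Let $r=\dim L^\perp$, and let $T_M$ be the Tutte polynomial of the
matroid $M$ of the $\psi_e$. The space $\cP_-(\cA)$ has Hilbert series $q^rT_M(q^{-1},0)$
\cite{HR,CL}, which is a polynomial of degree less than $r$. The algebra $\OT(\cA^!)$ is free over
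$\Sym L^\perp$, with generators counted by the same polynomial \cite{PS}. By \eqref{free}, the source
and target in Proposition \ref{iso} have equal Hilbert series. It therefore suffices to prove
injectivity in degrees less than $r$, as the image will then contain the generators.

Suppose that $0\neq f\in\cQ_-(\cA)$ has degree less than $r$ and that $\varphi(f)=0$. Pick a monomial
of $f$. It involves fewer than $r$ variables, so there is a nonzero $\mu\in L^\perp$ such that all of
their indices lie in $F:=\{e\mid\psi_e(\mu)=0\}\subsetneq E$. The restriction $f_F$ of $f$ to $\F^F$ is
then a nonzero element of $\cQ_-(F,\F^F,L\cap\F^F)$. Evaluating $\varphi(f)$ at $\la+t\mu$ for generic
$\la\in L^\perp$ and setting $t=\infty$ shows that $\varphi(f_F)=0$. This is impossible by induction
on $|E|$.
\end{remark}

\subsection{An example}
Let $E=\{1,2,3\}$, and let $L$ be spanned by $(1,1,1)$, so that $\psi_1+\psi_2+\psi_3=0$. Every proper
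subset of $E$ is independent, and $E$ is unicyclic, with
$$h_E=w_1w_2+w_1w_3+w_2w_3.$$
An element of $\cW$ is balanced exactly when its three quadratic coefficients sum to zero. To find the
element of $\cQ_-(\cA)$ that maps to $\psi_1^{-2}$, we apply Lemma \ref{multiply} and then Lemma
\ref{complement}:
$$w_1^2=(w_1-w_2)w_1+w_1w_2
=\underbrace{(w_1-w_2)w_1+\tfrac13(2w_1w_2-w_1w_3-w_2w_3)}_{\in\;\cQ_-(\cA)}+\tfrac13h_E.$$
If $z$ is the common restriction of the $w_i$ to $L$, then $\cP_-(\cA)$ is spanned by $1$ and $z$,
while $\cK(\cA^!)$ is generated by $h_E|_L=3z^2$. The denominator introduced by the orthogonal
projection is thus unavoidable: in characteristic 3, Theorem \ref{main} fails for this linear space.

\end{document}
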